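\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Phase coherence of interacting Bose-Einstein condensates studied by
nonlinear condensate focusing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the focal profile of a long, phase-fluctuating condensate whose atoms
keep interacting up to the focus. For phase patterns that are coarse compared
with the Fresnel length, the result is asymptotically exact within the
one-dimensional Gross-Pitaevskii equation, at any mean-field strength and any
amplitude of the fluctuations. It gives optimal upper and lower bounds on the
momentum distribution, valid for arbitrary non-equilibrium phase statistics.
Repulsion never broadens the focal line, and it lowers the wings by a known
factor. This extends condensate focusing, as a measurement of the
phase-coherence length, beyond the linear regime.
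\end{abstract}

\maketitle

The phase of an elongated Bose-Einstein condensate need not be uniform. It
fluctuates along the axis in thermal equilibrium \cite{Petrov,Dettmer,Richard},
and can fluctuate much more strongly after rapid cooling \cite{Shv}. The length
$L_\phi$ over which it stays correlated is encoded in the axial momentum
distribution. Shvarchuck \emph{et al.} \cite{Shv} introduced condensate focusing
to measure this distribution. The cloud is given a velocity proportional to
$-z$, and after a time $\tau$ an atom of initial momentum $p$ arrives at
$z=p\tau/m$, wherever it started. The method has since been applied to
one-dimensional \cite{Amer,Jacq,Fang} and two-dimensional \cite{Tung,Murthy}
gases, and is the basis of the quantum gas magnifier \cite{Asteria}.

This mapping holds for free particles, whereas a lens compresses the gas.
Ref.~\cite{Shv} pointed out that the mean field grows near the focus and limits
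the compression of a coherent condensate. The focus of a fluctuating condensate
was nevertheless read as a linear image of its momentum distribution. Later
experiments secured this reading by making the interactions negligible.

In this Letter we solve the focusing problem with the mean field left on. We
show that the focal profile separates into a function of the phase pattern alone
and an explicit kernel that contains the density and the coupling constant. The
phase is not linearized and need not be Gaussian. From this separation we obtain
the best possible bounds on the momentum distribution in terms of a focal image,
the correction to $L_\phi$ at any interaction strength, and a way to remove the
interactions by combining images. The results are theoretical. They are proved
for a condensate in a waveguide, and free flight is treated by an approximate
reduction to that case.

In previous work, Gerbier \emph{et al.} \cite{Gerbier} calculated the momentum
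distribution of a trapped quasicondensate and the conditions under which its
phase stays frozen during expansion. Jacqmin \emph{et al.} \cite{Jacq} improved
the resolution of focusing with a guide, chosen weak enough for the evolution to
be free. Mean-field effects in lenses have been studied with scaling solutions
\cite{Scaling} and numerically \cite{Recent}. We know of no earlier relation
between the focal profile and the momentum distribution of a fluctuating
condensate for a mean field that is not small. Our tools are known ones: inverse
scattering \cite{ZS}, its determinant form \cite{KLD}, and the spectral shift
function \cite{Krein}. Equation~(\ref{R}) below is the long-time formula of
Zakharov and Manakov \cite{ZM} read backwards in time, which we rederive because
we need it uniformly in the cloud length. Nonlinear foci and their periodic
counterparts were analyzed in refs.~\cite{Carles,BV}, and determinants like ours
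occur in nonlinear Fourier analysis \cite{TT} and in electron counting statistics
\cite{FCS}. The new results are Eq.~(\ref{main}) and its consequences,
Eqs.~(\ref{bounds})--(\ref{extra}).

We consider a condensate obeying
\begin{equation}
i\hbar\partial_t\psi=-\frac{\hbar^2}{2m}\partial_z^2\psi+g|\psi|^2\psi
\label{GP}
\end{equation}
with constant $g>0$. Just after the lens,
\begin{equation}
\psi(z,0)=\sqrt{n_0(z)}\;u(z)\,e^{-imz^2/2\hbar\tau},\qquad u=e^{i\theta(z)}.
\end{equation}
The importance of the mean field is measured by
\begin{equation}
s(z)=2\pi g n_0(z)\tau/\hbar,\qquad w(z)=1-e^{-s(z)}.
\end{equation}
Linear focusing corresponds to $s\ll1$, and we allow any value of $s$. We take
$\sqrt s$ to be a fixed smooth function of $z/L$ with compact support, and $u$ to
be a fixed smooth function of period $d$. The period may contain any number of
coherence lengths. In units with $\hbar=m=d/2\pi=1$ we write
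$u=\sum_ju_je^{ijz}$. The regime of interest is
\begin{equation}
\tau\to0,\quad L\to\infty,\quad \Lambda\sqrt\tau\to0,\quad \Lambda/L\to0,
\label{limit}
\end{equation}
where $\Lambda=\ln(L/\sqrt\tau)$. In words, the phase varies on lengths large
compared with the Fresnel length $\sqrt{\hbar\tau/m}$ and small compared with the
cloud. Constants implied by $O(\cdot)$ depend only on $u$ and on the profile of
$s$.

In this limit the fraction of atoms with momentum above $k$, before the lens, is
$M_0(k)=\sum_{j>k}|u_j|^2$. The measured quantity is the fraction $M(k)$ of atoms
found at $z>k\tau$ at time $\tau$. To relate the two we introduce the matrices
\begin{equation}
(G_l)_{jj'}=u_{l+1+j+j'}\quad(j,j'\ge0),\qquad K_l=G_lG_l^\dagger ,
\end{equation}
and denote by $N_l(\lambda)$ the number of eigenvalues of $K_l$ exceeding
$\lambda$. For $l<k<l+1$ we put $\xi_k=N_l-N_{l+1}$. Our central result is that
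\emph{for every non-integer $k$, in the limit (\ref{limit}),}
\begin{equation}
M(k)=\int_0^1\xi_k(\lambda)\,W(\lambda)\,d\lambda ,
\label{main}
\end{equation}
\emph{where}
\begin{equation}
W(\lambda)=\int\frac{w(z)\,dz}{1-w(z)\lambda}\bigg/\int s(z)\,dz ,
\label{W}
\end{equation}
\emph{and the function $\xi_k$ satisfies}
\begin{equation}
0\le\xi_k\le1,\qquad \int_0^1\xi_k(\lambda)\,d\lambda=M_0(k).
\label{xi}
\end{equation}
The kernel $W$ is positive and increasing and has unit integral. For $s\to0$ it
tends to 1, and we recover the mapping $M=M_0$ of ref.~\cite{Shv}.

The derivation has three stages. \emph{First}, we express the focal profile
through scattering data. Put $q=\sqrt g\,\psi$, let $T(p)$ be the transfer matrix
from $z=-\infty$ to $z=\infty$ of
\begin{equation}
\partial_zY=\begin{pmatrix}0&qe^{-ipz}\\ q^*e^{ipz}&0\end{pmatrix}Y ,
\label{ZSeq}
\end{equation}
and let $r=T_{12}/T_{22}$. We use the following facts about smooth, rapidly
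decaying solutions of Eq.~(\ref{GP}) \cite{ZS,KLD}. One has $|r|<1$,
$r(p,t)=r(p,0)e^{-ip^2t/2}$, and
\begin{align}
2\pi\int|q|^2dz&=-\int\ln(1-|r|^2)\,dp,\label{trace}\\
\int_{z_0}^\infty(z-z_0)|q|^2dz&=-\ln\det(1-HH^\dagger).\label{det}
\end{align}
Here $H$ acts on functions of $v>0$ and has the kernel
$\int r(p)\,e^{ip(z_0+v+v')}dp/2\pi$.

We now set $t=\tau$ and $z_0=k\tau$, and regard $r$ as a function of $y=-p\tau$.
After rescaling, $H$ becomes $H_k=P_{>k}\,r\,P_{<0}$. In this expression $r$
multiplies functions of $y$, and the $P$'s project on the indicated ranges of the
wave number $\kappa$ conjugate to $y$. With $S=\int s\,dy/2\pi$,
Eq.~(\ref{det}) and its derivative read
\begin{align}
S\int_k^\infty M(k')\,dk'&=-\ln\det(1-H_kH_k^\dagger),\label{G}\\
S\,M(k)&=\langle f_k|(1-H_kH_k^\dagger)^{-1}|f_k\rangle ,\label{M}
\end{align}
where $f_k(\kappa)=\int r\,e^{-i\kappa y}dy/2\pi$, restricted to $\kappa>k$.

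In the \emph{second} stage we calculate $r$. Write $\nu=s/2\pi$,
$A=\sqrt\nu\,u$ and $x=(z-y)/\sqrt\tau$. At $t=0$,
\[
qe^{-ipz}dz=A\,e^{-ix^2/2}\,e^{iy^2/2\tau}dx .
\]
The factor $e^{iy^2/2\tau}$ is cancelled exactly by the evolution of $r$ up to
$t=\tau$. Hence $r(y)$ at the focus equals $T_{12}/T_{22}$ for
\begin{equation}
\partial_xY=\begin{pmatrix}0&c\\c^*&0\end{pmatrix}Y,\quad
c=A(y+\sqrt\tau x)\,e^{-ix^2/2}.
\label{LZ}
\end{equation}
For constant $A$ this is a Landau-Zener problem. Its propagator from $-X$ to $X$
is $e^{-i\nu\sigma_3\ln X}{\cal T}e^{i\nu\sigma_3\ln X}+O(1/X)$, with
$\sigma_3={\rm diag}(1,-1)$, ${\cal T}_{11}={\cal T}_{22}=e^{\pi\nu}$ and
\cite{NoteLZ}
\begin{equation}
{\cal T}_{12}={\cal T}_{21}^*=
\frac{\sqrt{2\pi}\,A\,e^{\pi\nu/2-i\pi/4}}{\Gamma(1-i\nu)} .
\end{equation}
In particular $|{\cal T}_{12}|^2=e^s-1$.

For varying $A$ and large $|x|$ we substitute $Y=(1+B)Z$, where $B$ is
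off-diagonal with $B_{12}=B_{21}^*=ic/x$. This gives
\[
\partial_xZ=\left[-i\frac{\nu}{x}\sigma_3+E\right]Z,\quad
E=O\!\left(\frac1{x^2}+\frac{\sqrt\tau\,|A'|}{|x|}\right),
\]
with $\nu$ and $A'$ evaluated at $y+\sqrt\tau x$. The first term only generates
phases. The integral of $\|E\|$ over $|x|>X$ is $O(1/X+\Lambda\sqrt\tau)$,
uniformly in $y$. The same substitution shows that for constant $A$ the
propagator between any two points is bounded. Freezing $A$ at its value $A(y)$ in
the region $|x|<X$ therefore causes an error $O(\sqrt\tau X^2)$. Altogether
$T=e^{-i\varphi_+\sigma_3}{\cal T}e^{i\varphi_-\sigma_3}$ up to these errors,
where
\[
\varphi_\pm=\nu(y)\ln X+\int_X^\infty\nu(y\pm\sqrt\tau x)\frac{dx}{x}.
\]
The phase $\varphi_-$ cancels in $r$. We choose $X=\tau^{-1/6}$ and integrate
$\varphi_+$ by parts. Uniformly in $y$, we find $r=R+O(\epsilon)$ with
$\epsilon=\tau^{1/6}+\Lambda\sqrt\tau$ and
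\begin{equation}
R(y)=\sqrt{w(y)}\;u(y)\,e^{i\Phi(y)},
\label{R}
\end{equation}
\[
\Phi=-\frac\pi4-\arg\Gamma(1-i\nu)
+2\int_0^\infty\nu'(y+h)\ln\frac{h}{\sqrt\tau}\,dh .
\]
Thus the reflection coefficient carries the phase pattern $u$ undistorted, while
its modulus saturates. The extra phase varies slowly across the cloud,
$\Phi'=O(\Lambda/L)$.

We may replace $r$ by $R$ in Eq.~(\ref{M}). Indeed, Eq.~(\ref{trace}) gives
$-\int\ln(1-|r|^2)dy=\int s\,dy$, and the support of $s$ exhausts this sum rule
up to $O(\epsilon L)$. Hence $\int|r-R|^2dy=O(\epsilon L)$. Moreover
$\|H_k\|\le\sup|r|$ stays bounded away from 1, $\|f_k\|^2=O(L)$, and
$S\propto L$. The replacement therefore changes $M(k)$ by $O(\sqrt\epsilon)$,
uniformly in $k$.

The \emph{third} stage uses the length of the cloud. With $H_k$ now built from
$R$, we show that for $k=l+\eta$, $0\le\eta\le1$, and each $n\ge1$,
\begin{multline}
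{\rm tr}(H_kH_k^\dagger)^n=\int\frac{dy}{2\pi}\,w^n
\left[(1-\eta)\,{\rm tr}K_l^n+\eta\,{\rm tr}K_{l+1}^n\right]\\+o(L).
\label{szego}
\end{multline}
Write $R=eu$ with the envelope $e=\sqrt w\,e^{i\Phi}$, for which
$\int|e'|^2dy=O(\Lambda^2/L)$. Replace $e$ by its Fej\'er mean with spectrum in
$|\kappa|<\delta$, and $u$ by its Fej\'er polynomial of degree $J$. Neither step
increases the maximum modulus. At fixed $k$, the squared Hilbert-Schmidt norm of
$P_{>k}\chi P_{<0}$ is at most a constant times $\int(|\chi|^2+|\chi'|^2)dy$. It
follows that the first step changes the trace by $o(L)$ at fixed $\delta$, and
that the second changes it by an arbitrarily small multiple of $L$ when $J$ is
large.

The trace is now an integral over a starting wave number $\kappa_0$, in a bounded
range, of a closed chain of $2n$ momentum transfers. Each transfer is an integer
up to an error $\delta$. Suppose that $\kappa_0$ lies farther than $2n\delta$
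from both $0$ and $k$ modulo 1. Then all projectors depend only on the integer
transfers, and the envelope factors recombine into $\int|e|^{2n}dy/2\pi$. Summing
over the integer transfers and the integer part of $\kappa_0$ gives
${\rm tr}K_l^n$ if the fractional part of $\kappa_0$ exceeds $\eta$, and
${\rm tr}K_{l+1}^n$ otherwise. The excluded $\kappa_0$ have measure $O(\delta)$
at fixed $n$ and $J$. There the integrand is $O(L)$, because
$(H_kH_k^\dagger)^n\le H_kH_k^\dagger$. Taking the limit (\ref{limit}), then
$\delta\to0$, and then $J\to\infty$ proves Eq.~(\ref{szego}).

The traces are bounded by a constant times $L(\max w)^{n-1}$, so the expansion of
the logarithm in Eq.~(\ref{G}) can be summed term by term. The integral of $M$
over any subinterval of $(l,l+1)$ thus tends to the length of that subinterval
times a constant. As $M$ is monotonic, it converges to this constant:
\begin{equation}
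M(k)=\frac1S\int\frac{dy}{2\pi}\,\ln\frac{\det(1-wK_{l+1})}{\det(1-wK_l)} .
\label{ratio}
\end{equation}
The matrix $G_l$ is a block of the unitary operator of multiplication by $u$, so
$0\le K_l\le1$. Therefore
\[
-\ln\det(1-wK_l)=\int_0^1\frac{N_l(\lambda)\,w\,d\lambda}{1-w\lambda},
\]
and Eq.~(\ref{ratio}) becomes Eq.~(\ref{main}). Finally,
$K_l=K_{l+1}+\gamma\gamma^\dagger$, where $\gamma$ is the first column of $G_l$.
The eigenvalues of the two matrices interlace, so $\xi_k$ equals 0 or 1. Its
integral is ${\rm tr}(K_l-K_{l+1})=\|\gamma\|^2=M_0(k)$. This proves
Eq.~(\ref{xi}) and completes the derivation.

We now turn to what a focal image reveals. Equations (\ref{main}) and (\ref{xi})
are linear in $\xi_k$, so they also hold for averages over any ensemble of phase
patterns. Since $W$ increases, the integral (\ref{main}) is smallest when $\xi_k$
fills the bottom of the unit interval and largest when it fills the top. Hence
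\begin{equation}
\int_0^{M_0}W\,d\lambda\;\le\;M\;\le\;\int_{1-M_0}^1W\,d\lambda .
\label{bounds}
\end{equation}
For a flat cloud, in which $s$ is constant apart from negligible edges, this
inverts to
\begin{equation}
\frac{e^{sM}-1}{e^s-1}\;\le\;M_0\;\le\;\frac{1-e^{-sM}}{1-e^{-s}} .
\end{equation}
The measured profile thus brackets the true one at every $k$, with no assumption
about equilibrium.

These bounds cannot be improved. Consider the train of phase slips
$u=(e^{iz}-\alpha)/(1-\alpha e^{iz})$ with $0<\alpha<1$. Here
$u_j=(1-\alpha^2)\alpha^{j-1}$ for $j\ge1$, and for $l\ge0$ the only nonzero
eigenvalue of $K_l$ is $\alpha^{2l}$. For $0<k<1$, $\xi_k$ is therefore the
indicator of $(\alpha^2,1)$. This attains the upper bound in Eq.~(\ref{bounds})
for any value $M_0=1-\alpha^2$. The mirror image $u(-z)$ attains the lower bound
for $-1<k<0$.

One might expect repulsion to blur the focus, but the opposite is true. The
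function $\int_k^\infty\xi_{k'}(\lambda)\,dk'$ is a convex combination of $N_l$
and $N_{l+1}$, so it decreases with $\lambda$. As $W$ increases and has unit
integral, Chebyshev's integral inequality gives
$\int_k^\infty M\le\int_k^\infty M_0$. On the other hand $W\ge F$, where
\begin{equation}
F\equiv W(0)=\int(1-e^{-s})\,dz\bigg/\int s\,dz ,
\label{F}
\end{equation}
so that $M\ge FM_0$. The same inequalities hold for the left tail, by reflection.
Integrating once more over $k$, we find for the limiting distributions and any
center $p_0$
\begin{equation}
F\le\frac{\langle(p-p_0)^2\rangle_{\rm focus}}
{\langle(p-p_0)^2\rangle_{\rm true}}\le1 .
\label{narrow}
\end{equation}
In the regime (\ref{limit}) a broad focus can therefore never be blamed on the
mean field.

In the wings the factor $F$ becomes exact. The norm of $G_l$ is at most the
uniform distance from $u$ to the trigonometric polynomials of degree $l$, so
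$\|K_l\|\to0$ for $l\to\infty$. Since $\xi_k$ vanishes above $\|K_l\|$,
\begin{equation}
FM_0\le M\le W(\|K_l\|)\,M_0 ,
\label{wing}
\end{equation}
and $M/M_0\to F$ for every pattern with nonzero wings. The right-hand side of
Eq.~(\ref{main}) extends by uniform approximation to all continuous $u$. This
includes a phase that performs a random walk, with
$\langle u^*(0)u(z)\rangle\simeq e^{-|z|/L_\phi}$ and
$\langle M_0\rangle\simeq1/\pi kL_\phi$ at large $k$. Averaging Eq.~(\ref{wing})
gives \cite{NoteBM}
\begin{equation}
L_\phi=\lim_{k\to\infty}\frac{F}{\pi k\,\langle M(k)\rangle}.
\label{Lphi}
\end{equation}
In practice this calls for $1/L_\phi\ll k\ll\sqrt{m/\hbar\tau}$. A linear reading
of the wings overestimates $L_\phi$ by the factor $1/F$, which grows without
bound as the mean field increases.

The origin of $F$ is seen in the frame that contracts with the cloud. In terms of
the time $\sigma=\tau^2/(\tau-t)$ the mean field in this frame is $\nu/\sigma$.
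It is switched off gradually, and the phonons lose energy. For a weak modulation
of wave number $k$, the relative density $\delta n$ obeys
$\partial_\sigma^2\delta n+(k^4/4+\nu k^2/\sigma)\,\delta n=0$. This is the
Coulomb wave equation. Its regular solution reduces the intensity of the
modulation by the inverse Sommerfeld factor $(1-e^{-2\pi\nu})/2\pi\nu$, which is
an independent check of Eq.~(\ref{F}).

Because $\xi_k$ does not depend on $s$, the interactions can also be eliminated
from the core of the line. Let $M_1,\dots,M_n$ be measured on the same ensemble
with different focal times, and let $W_1,\dots,W_n$ be the corresponding kernels.
For any coefficients $c_i$, the difference $M_0-\sum c_iM_i$ is at most
$\int_0^1|1-\sum c_iW_i|\,d\lambda$ in magnitude. For a flat cloud we fix the
$c_i$ by the partial fraction expansion
\[
1-\sum_ic_iW_i(\lambda)=\frac{4^{-n}U_n(2\lambda-1)}{\prod_i(\lambda-1/w_i)},
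\]
where $U_n$ is the Chebyshev polynomial of the second kind. Using
$\int_0^1|U_n(2\lambda-1)|\,d\lambda=1$ and $1/w_i-\lambda\ge1/(e^{s_i}-1)$, we
obtain
\begin{equation}
\Big|M_0(k)-\sum_ic_iM_i(k)\Big|\le\prod_{i=1}^n\frac{e^{s_i}-1}{4}
\label{extra}
\end{equation}
for all $k$ and all phase patterns. Three images with $s_i=0.3$, $0.6$ and $0.9$
leave an interaction error below $0.007$, apart from measurement noise.

For focusing in free flight we rely on the following physical argument, which is
not a proof. A cloud released from a trap of radial frequency $\omega_\rho$
expands radially by the factor $b=(1+\omega_\rho^2t^2)^{1/2}$ \cite{Scaling}. For
$\omega_\rho t\gg1$ the radial motion is ballistic, and each cylindrical shell
obeys Eq.~(\ref{GP}) with a coupling proportional to $1/b^2$. A pattern of scale
$L_\phi$ diffracts only during the last fraction $\hbar\tau/mL_\phi^2$ of the
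flight, so the coupling may be frozen at $t=\tau$. At earlier times the pattern
is preserved \cite{Gerbier}, and the mean field imprints a slowly varying phase,
which drops out like $\Phi$. The integrals in Eqs.~(\ref{W}) and (\ref{F}) then
extend over the volume of the cloud, with
\begin{equation}
s({\bf r})=2\pi\mu({\bf r})/\hbar\omega_\rho^2\tau ,
\end{equation}
where $\mu({\bf r})$ is the mean-field energy in the trap. For a Thomas-Fermi
profile with peak value $s_0$, $F=1-2s_0/7+4s_0^2/63-\dots$

The effect is not small. For the trap and the final condensate number of
ref.~\cite{Shv} we estimate $\mu\approx8\hbar\omega_\rho$. A focal time of 10~ms
then gives $s_0\approx1.7$ and $F\approx0.65$. For the equilibrium coherence
length estimated there, about $6~\mu$m, the ratio $\hbar\tau/mL_\phi^2$ is about
$0.2$, and Eq.~(\ref{narrow}) indicates an equilibrium focus no broader than the
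linear one. This supports the conclusion of ref.~\cite{Shv} that the much broader
observed focus has a non-equilibrium origin. The value $L_\phi\sim1~\mu$m
inferred there lies below the Fresnel length, where our results do not apply. We
have also not treated the thermal cloud or the formation of the condensate.

Condensate focusing thus remains quantitative when the mean field cannot be
switched off. The correction requires only the density profile and the coupling
constant. Atoms can be kept in a guide all the way to the focus, and the bounds
hold for the unknown phase statistics left by a quench. Extending
Eq.~(\ref{main}) to coherence lengths below the Fresnel length remains open.

\begin{thebibliography}{99}
\bibitem{NoteBM} The phase is a Brownian bridge of period $d\gg L_\phi$.
$M_0(k)$ is at most a constant times the mean of $|u(z+h)-u(z)|^2$ over $z$ and
over $0<h<2\pi/k$, so $\langle M_0^2\rangle=O(k^{-2})$. The factor
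$W(\|K_l\|)-F$ is bounded and tends to zero for every realization. The
Cauchy-Schwarz inequality then gives $\langle M-FM_0\rangle=o(1/k)$.
\end{thebibliography}

\end{document}
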